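\documentclass{article}

\usepackage{amsmath, amsfonts, amsthm, amssymb, cite}
\usepackage[margin = 1in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{thm}{section}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathbb{B}}

\title{A Short Proof of the Kiers--Jones Conditions for Rate-induced Tipping}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Kiers and Jones showed that two kinds of failure of {\em forward basin stability} (FBS) force {\em rate-induced tipping} (R-tipping) in systems of any dimension. One kind produces tipping after the parameter shift is re-scaled, and the other produces tipping for the given shift at large rates. Their proof treats the two separately, using five lemmas and a tracking result from invariant manifold theory. We will prove the whole theorem from one lemma, which is a single application of the variation of constants formula. The observation behind the proof is that a very fast shift is nearly constant on each side of its transition. The estimate that governs slow shifts therefore governs fast ones too, and both statements follow from the same argument.
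\end{abstract}

\section{Introduction}\label{intro}

A system tips when a modest change in its surroundings sends it to a very different long-term state. Bifurcations and noise can both have this effect, and so can the speed of the change \cite{AWVC}. The last mechanism, rate-induced tipping, is the subject of this paper. We will work in the framework of \cite{APW} and \cite{KJ}, and we begin by recalling the parts of it that we need.

Let $U \subset \R^n$ be open and let $f \in C^2(U \times \R, \R^n)$. For each fixed $\lambda$ we have the autonomous system
\begin{equation}\label{autonomous}
\dot x = f(x,\lambda).
\end{equation}
We call $(p,\lambda)$ a {\em sink} if $f(p,\lambda) = 0$ and every eigenvalue of $D_x f(p,\lambda)$ has negative real part. The basin of attraction of $p$ in \eqref{autonomous} is written $\B(p,\lambda)$.

A {\em parameter shift} is a function $\Lambda \in C^2(\R,(\lambda_-,\lambda_+))$ with $\Lambda(s) \to \lambda_\pm$ and $\Lambda'(s) \to 0$ as $s \to \pm\infty$. We set $\Lambda(\pm\infty) = \lambda_\pm$. Running through the shift at a {\em rate} $r > 0$ gives
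\begin{equation}\label{non-autonomous}
\dot x = f(x,\Lambda(rt)).
\end{equation}
A {\em re-scaling} of $\Lambda$ is a parameter shift $\tilde\Lambda = \Lambda \circ \sigma$, where $\sigma$ is an increasing $C^2$ diffeomorphism of $\R$.

We say $(X(s),\Lambda(s))$ is a {\em stable path} if $X : [-\infty,\infty] \to U$ is continuous and $(X(s),\Lambda(s))$ is a sink for every $s \in [-\infty,\infty]$. We write $X_\pm = X(\pm\infty)$. (The term in \cite{KJ} is ``attracting equilibrium.'' It is used there in this linearized sense, at the two limits as well; see the proof of Lemma 3.3 of \cite{KJ}.)

By Theorem 2.2 of \cite{APW}, if $(X_-,\lambda_-)$ is a sink, then for each $r>0$ exactly one solution $x^r(t)$ of \eqref{non-autonomous} tends to $X_-$ as $t \to -\infty$. This solution is called the {\em pullback attractor} to $X_-$. It {\em tracks} the path if $x^r(t) \to X_+$ as $t \to \infty$. If it fails to do so for some $r>0$, there is {\em R-tipping} away from $X_-$. We quote this result only to make sense of the definition, since our argument applies to any solution that tends to $X_-$ in backward time.

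The main theorem of Kiers and Jones \cite[Theorem 3.6]{KJ} says that R-tipping can be forced whenever an earlier point of one stable path lies in a later basin of another. Our aim is a short proof of this theorem that uses only variation of constants and Gronwall's inequality.

In Section \ref{earlier}, we will recall forward basin stability and describe the earlier proofs and the ideas that we borrow. In Section \ref{main}, we will prove one lemma, deduce the theorem, and apply it to a planar example. Section \ref{conclusion} has some closing comments.

\section{Forward Basin Stability and Earlier Results}\label{earlier}

The conditions for tipping are expressed through the following notion from \cite{APW}.

\begin{defn}
A stable path $(X(s),\Lambda(s))$ is {\em forward basin stable} (FBS) if, for every $s \in \R$, the basin $\B(X(s),\Lambda(s))$ contains the closure of $\{X(u) : u < s\}$.
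\end{defn}

For $n = 1$, Theorem 3.2 of \cite{APW} shows that FBS rules out R-tipping and that two particular failures of FBS produce it. Kiers and Jones found that the first assertion is false for $n > 1$, while the other two hold for all $n$. These two make up Theorem \ref{KJTheorem} below.

The proof in \cite{KJ} handles them by different methods. For the re-scaled shift, it relies on the slow tracking result \cite[Lemma 2.3]{APW}, which comes from the persistence of noncompact normally hyperbolic invariant manifolds \cite{Eldering}. It also needs a version of that result for solutions starting in a compact subset of a basin. For large rates, it uses one lemma about the distant past, adapted from the construction of the pullback attractor, and four about the distant future, involving an adapted inner product and limit sets. Related criteria are proved in \cite{WXA} for exponentially converging shifts, by compactification and geometric singular perturbation theory. Analogues for maps are in \cite{Kiers}.

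We will replace all of these ingredients with Lemma \ref{tube}. Results of its type are classical in the theory of slowly varying systems \cite{Hoppensteadt, Kelemen, LR}, and we do not claim it as new. Its proof is the method of freezing coefficients (see \cite{Vinograd}), with a maximum over a trailing time interval as in Halanay's inequality \cite{Halanay}. The choice of a uniform contraction time is the usual uniformity argument, which also appears in \cite{Kiers}. In the tipping literature, the closest result is the tracking theorem in Section III of \cite{AA}, which already avoids invariant manifolds by comparing with the autonomous flow over a fixed time. Speeding up the shift between two chosen points is the idea of \cite{APW} and \cite{KJ}. Variation of constants and comparison with an instantaneous shift are both used for a reaction-diffusion model in \cite{BFHJW}.

Our contribution is the reduction of the entire theorem to this one estimate. For that purpose the lemma must allow the parameter to differ slightly from its value on the curve of sinks. The two tails of a fast shift can then be treated as slow motions along constant curves.

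\section{Conditions that Force R-Tipping}\label{main}

In this section we will consider equations
\begin{equation}\label{input}
\dot x = f(x,\lambda(t))
\end{equation}
with an arbitrary continuous input $\lambda(t)$. The lemma says that a solution which stays near a slowly moving sink for a certain fixed length of time stays near it from then on.

\begin{lemma}\label{tube}
Let $(Z(s),\mu(s))$, $s \in [-\infty,\infty]$, be a continuous curve of sinks, possibly constant. There are $T,\rho > 0$ such that for each $\epsilon \in (0,\rho]$ there is a $\delta > 0$ with the following property. Let $I$ be a closed interval that begins with $[a,a+T]$. Suppose that $0 < r \le \delta$, that $|\lambda(t) - \mu(rt)| \le \delta$ on $I$, and that a solution $x(t)$ of \eqref{input} satisfies
\begin{equation}\label{close}
|x(t) - Z(rt)| < \epsilon
\end{equation}
on $[a,a+T]$. Then:
\begin{enumerate}
\item $x(t)$ exists and satisfies \eqref{close} on all of $I$.
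\item If $I = [a,\infty)$ and $\lambda(t) \to \mu(\infty)$ as $t \to \infty$, then $x(t) \to Z(\infty)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $A(s) = D_x f(Z(s),\mu(s))$. For each $s$, some positive integer $N$ satisfies $\|e^{NA(s)}\| < 1/4$, and the same $N$ works near $s$. Finitely many such integers suffice for the compact interval $[-\infty,\infty]$. If $T$ is their product, then $\|e^{TA(s)}\| \le 1/4$ for all $s$. Let $M$ bound $\|e^{\tau A(s)}\|$ for all $s$ and all $\tau \in [0,T]$. By compactness and the mean value inequality, there are $\rho, L > 0$ such that, for all $s$, the conditions $|x - Z(s)| \le 2\rho$ and $|\lambda - \mu(s)| \le \rho$ imply $x \in U$ and
\begin{equation}\label{remainder}
|f(x,\lambda) - A(s)(x - Z(s))| \le \frac{|x - Z(s)|}{4MT} + L|\lambda - \mu(s)|.
\end{equation}

Put $d(t) = |x(t) - Z(rt)|$, and for $t \in I$ with $t \ge a + T$ define
$$m(t) = \max_{t-T \le \tau \le t} d(\tau), \qquad \omega(t) = \max_{t-T \le \tau \le t} \big( |Z(r\tau) - Z(rt)| + |\lambda(\tau) - \mu(rt)| \big).$$
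Fix a $t$ with $m(t),\omega(t) \le \rho$, and freeze $p = Z(rt)$ and $A = A(rt)$. Variation of constants gives
$$x(t) - p = e^{TA}\big(x(t-T) - p\big) + \int_{t-T}^t e^{(t-\tau)A}\big[ f(x(\tau),\lambda(\tau)) - A(x(\tau) - p) \big] \, d\tau.$$
On $[t-T,t]$ we have $|x(\tau) - p| \le m(t) + \omega(t)$. So the first term has norm at most $\frac14(m(t)+\omega(t))$, and by \eqref{remainder} the integral has norm at most $\frac14(m(t)+\omega(t)) + MTL\,\omega(t)$. With $C = \frac12 + MTL$, this reads
\begin{equation}\label{key}
d(t) \le \tfrac12 m(t) + C\omega(t).
\end{equation}

Since $Z$ and $\mu$ are uniformly continuous on $\R$, we can choose $\delta$ so that the hypotheses on $r$ and $\lambda$ force $C\omega(t) < \epsilon/2$, and hence $\omega(t) < \rho$. At a first time $t \in I$ with $d(t) = \epsilon$, we would have $t > a+T$ and $m(t) = \epsilon$, and \eqref{key} would give $\epsilon < \epsilon$. Thus \eqref{close} persists. It confines $x(t)$ to a compact subset of $U$, so statement 1 follows. In statement 2 we have $\omega(t) \to 0$. By \eqref{key}, the finite number $\ell = \limsup_{t \to \infty} d(t)$ satisfies $\ell \le \ell/2$, so $\ell = 0$.
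\end{proof}

We can now prove Theorem 3.6 of \cite{KJ}. The statement below also records the rates at which tipping occurs and where the pullback attractor goes.

\begin{thm}[Kiers and Jones]\label{KJTheorem}
Let $n \ge 1$ and let $(X(s),\Lambda(s))$ be a stable path.
\begin{enumerate}
\item Suppose $(Y(s),\Lambda(s))$ is a stable path with $Y_+ \ne X_+$, and $X(u) \in \B(Y(v),\Lambda(v))$ for some real $u < v$. Then for every sufficiently small $r>0$ there is a re-scaling $\tilde\Lambda$ of $\Lambda$ whose pullback attractor to $X_-$ at rate $r$ converges to $Y_+$.
\item Suppose $(Y_+,\lambda_+)$ is a sink with $Y_+ \ne X_+$, and $X_- \in \B(Y_+,\lambda_+)$. Then for $\Lambda$ itself and every sufficiently large $r$, the pullback attractor to $X_-$ converges to $Y_+$.
\end{enumerate}
In each case there is R-tipping away from $X_-$, and $(X(s),\Lambda(s))$ is not FBS.
\end{thm}

\begin{proof}
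We will prove the two statements together. In statement 2, set $u = -\infty$, $v = \infty$ and $Y(\infty) = Y_+$. Then in both statements $X(u) \in \B(Y(v),\Lambda(v))$, and Lemma \ref{tube} applies to the curves
$$\gamma_-(s) = (X(u+s),\Lambda(u+s)), \qquad \gamma_+(s) = (Y(v+s),\Lambda(v+s)).$$
In statement 2 these are the constant curves $(X_-,\lambda_-)$ and $(Y_+,\lambda_+)$.

Fix a smooth nondecreasing function $h$ with $h = 0$ on $(-\infty,0]$ and $h = 1$ on $[1,\infty)$. For real $k \ge 1$, define
$$\lambda_k(t) = \begin{cases} \Lambda\big(u + t/k + (v-u)h(kt)\big) & \text{in statement 1,} \\ \Lambda\big(kt - \sqrt{k}\big) & \text{in statement 2.} \end{cases}$$
The first input is $\Lambda \circ \sigma$ run at rate $1/k$, where $\sigma(s) = u + s + (v-u)h(k^2 s)$. This is a re-scaling, because $\sigma' \ge 1$ everywhere and $\sigma' = 1$ outside a bounded interval. The second input is $\Lambda$ run at rate $k$, up to a translation of time. So it suffices to show that for all large $k$, the solution $x_k(t)$ of $\dot x = f(x,\lambda_k(t))$ that tends to $X_-$ as $t \to -\infty$ tends to $Y_+$ as $t \to \infty$.

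For every $a > 0$, both inputs satisfy
\begin{equation}\label{twoSides}
\sup_{t \le 0} |\lambda_k(t) - \Lambda(u + t/k)| \to 0 \quad \text{and} \quad \sup_{t \ge a} |\lambda_k(t) - \Lambda(v + t/k)| \to 0 \quad \text{as } k \to \infty.
\end{equation}
Indeed, in statement 1 both suprema vanish once $k \ge 1/a$. In statement 2, the argument $kt - \sqrt{k}$ is at most $-\sqrt{k}$ for $t \le 0$ and at least $ka - \sqrt{k}$ for $t \ge a$.

\medskip

{\em Before the transition.} Fix a small $\epsilon > 0$. By \eqref{twoSides}, for large $k$ the rate $1/k$ and the input $\lambda_k$ meet the requirements of Lemma \ref{tube} for $\gamma_-$ on $(-\infty,0]$. For each such $k$, we have $x_k(t) - X(u + t/k) \to 0$ as $t \to -\infty$. So the lemma applies on $[t_0,0]$ for a sufficiently negative $t_0$, and it gives $|x_k(0) - X(u)| < \epsilon$. Hence $x_k(0) \to X(u)$ as $k \to \infty$.

\medskip

{\em Across the transition.} Take $T$ and $\rho$ from Lemma \ref{tube} for $\gamma_+$. Let $y(t)$ solve $\dot y = f(y,\Lambda(v))$ with $y(0) = X(u)$. By hypothesis $y(t) \to Y(v)$, so we can pick $a > 0$ with $|y(t) - Y(v)| < \rho/2$ for $t \ge a$. Let $K \subset U$ be a compact neighborhood of $y([0,a+T])$, and let $L_K$ be a Lipschitz constant for $f$ on $K \times [\lambda_-,\lambda_+]$. For $t \in [0,a+T]$, as long as $x_k$ remains in $K$, Gronwall's inequality gives
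$$|x_k(t) - y(t)| \le e^{L_K(a+T)} \left( |x_k(0) - X(u)| + L_K \int_0^{a+T} |\lambda_k(\tau) - \Lambda(v)| \, d\tau \right).$$
The integrand is bounded, and by \eqref{twoSides} it tends to $0$ for each $\tau > 0$. So the right side tends to $0$. Therefore $x_k$ remains in $K$ up to time $a+T$ when $k$ is large, and $x_k \to y$ uniformly on $[0,a+T]$. Since also $Y(v + t/k) \to Y(v)$ uniformly on this interval, for large $k$ we have
\begin{equation}\label{landed}
|x_k(t) - Y(v + t/k)| < \rho \quad \text{for } t \in [a,a+T].
\end{equation}

\medskip

{\em After the transition.} By \eqref{twoSides} and \eqref{landed}, for large $k$ Lemma \ref{tube} applies to $\gamma_+$ on $[a,\infty)$ with $\epsilon = \rho$ and $r = 1/k$. Since $\lambda_k(t) \to \lambda_+$ as $t \to \infty$, we conclude that $x_k(t) \to Y_+$. As $Y_+ \ne X_+$, this is R-tipping.

\medskip

{\em Failure of FBS.} Suppose the path were FBS. In statement 1 we would have $X(u) \in \B(X(v),\Lambda(v))$. The argument above, with $X$ in place of $Y$, would then show that the same solutions $x_k$ converge to $X_+$, a contradiction.

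In statement 2, decrease $\rho$ so that $\rho < |X_+ - Y_+|$. Let $w_k$ solve $\dot w = f(w,\Lambda(k))$ with $w_k(0) = X_-$. The constant inputs $\Lambda(k)$ satisfy the second limit in \eqref{twoSides}, so \eqref{landed} holds for $w_k$ as well. By part 1 of Lemma \ref{tube}, $|w_k(t) - Y_+| < \rho$ for all $t \ge a$ when $k$ is large. But FBS gives $w_k(t) \to X(k)$ as $t \to \infty$, so $|X(k) - Y_+| \le \rho$. Letting $k \to \infty$ contradicts the choice of $\rho$.
\end{proof}

\begin{remark}
Taking $(Z,\mu) = (X,\Lambda)$ and $\lambda(t) = \Lambda(rt)$ in Lemma \ref{tube}, with $a$ sufficiently negative, shows that the pullback attractor tracks the path for all small $r$. The same holds for each fixed re-scaling. So in both statements the shift that causes tipping is tracked when it is run slowly enough.
\end{remark}

\begin{ex}
Consider the damped oscillator
$$\dot x_1 = x_2, \qquad \dot x_2 = z - z^3 - x_2, \qquad \text{where } z = x_1 - \lambda.$$
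Any parameter shift gives two stable paths, $X(s) = (\Lambda(s) + 1, 0)$ and $Y(s) = (\Lambda(s) - 1, 0)$. For fixed $\lambda$, the energy $E = \frac12 x_2^2 - \frac12 z^2 + \frac14 z^4$ satisfies $\dot E = -x_2^2$. By LaSalle's invariance principle, the region $\{E < 0, \ z < 0\}$ lies in the basin of $(\lambda - 1,0)$. It follows that $X(u) \in \B(Y(v),\Lambda(v))$ whenever
$$1 < \Lambda(v) - \Lambda(u) < 1 + \sqrt2.$$
By Theorem \ref{KJTheorem}, every shift with $\lambda_+ - \lambda_- > 1$ has a re-scaling that tips. If also $\lambda_+ - \lambda_- < 1 + \sqrt2$, the shift itself tips at all large rates.
\end{ex}

\section{Conclusion}\label{conclusion}

We have seen that the second condition of Kiers and Jones is the case $u = -\infty$, $v = \infty$ of the first, and that one proof covers both. The inequality \eqref{key} controls the solution on the two unbounded time intervals, and continuous dependence carries it across the bounded interval between them.

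The argument also needs less than we have assumed. It uses only one continuous derivative of $f$, it never differentiates the paths, and the condition $\Lambda'(s) \to 0$ serves only to keep $\tilde\Lambda$ in the class of parameter shifts. The values of $\lambda$ are never compared by size, so the proof applies to vector parameters once $[\lambda_-,\lambda_+]$ is replaced by a compact set containing the range of $\Lambda$.

\end{document}
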